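# All fermion masses and mixing from one Yukawa constant in the 4+1-dimensional SU(5) domain-wall brane model

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the minimal $SU(5)$ domain-wall brane model of Davies, George and Volkas can reproduce all twelve fermion masses, the full CKM matrix and the full lepton mixing matrix, including both CP phases. No flavor symmetry or extra field is needed. The neutrinos are Dirac particles, all electroweak Yukawa matrices are the same multiple of the unit matrix, and all dimensionless couplings of the fermions to the wall lie between 1 and 55. The existence of this solution is proved from a closed form for the overlap integrals and a fixed-point argument. We also prove that large lepton mixing needs no degeneracy among the lepton doublets, by bounding its distribution in terms of the Haar measure. Finally, if the Yukawa constant may be very large, any nondegenerate spectrum and any mixing matrices can be obtained from wall couplings that agree to within a factor of 1.4.

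## I. Introduction

With Dirac neutrinos, the flavor sector of the standard model contains twelve masses, six mixing angles and two phases. The masses cover more than twelve orders of magnitude, the quark mixing angles are small, and two of the lepton mixing angles are large. A theory of flavor has to accommodate these features together.

An extra dimension can produce hierarchies through small overlaps between localized fermions [1, 2]. Quark masses and mixing have been fitted in this way by choosing the position of each field independently [3, 4], most recently by Kawai and Okada [5]. Ref. [6] does the same for quarks and leptons on a domain wall. The model of Davies, George and Volkas (DGV) [7] is more constrained. Two couplings fix the positions and widths of all members of an $SU(5)$ multiplet, and the right-handed neutrinos cannot be displaced at all.

Callen and Volkas [8] studied flavor in the DGV model. They fitted three generations of masses without mixing, and their best ratio of largest to smallest wall coupling was 7.8. They also fitted the Cabibbo angle for two generations, with a ratio of about 670, but that solution did not allow light Dirac neutrinos. They argued that large lepton mixing would need fine-tuning, and hence probably a flavor symmetry. Their later $SU(5)\times A_4$ model [9] obtains quark and lepton mixing using four more scalar multiplets, Majorana neutrinos and many independent Yukawa constants. To our knowledge, no complete solution of the minimal model has been given.

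In this paper we give one. We keep both assumptions of the three-generation fit in Ref. [8]: the electroweak Yukawa matrices are a common multiple of the unit matrix, and the two wall coupling matrices of each multiplet commute. We depart from that fit in two ways. First, the wall couplings of different multiplets need not be diagonal in the same basis. Their relative orientations, which the parameter count of Ref. [8] leaves out, supply the mixing and the CP violation. Second, we keep the lepton doublets near the Higgs and make the neutrinos light by moving both away from the right-handed neutrinos. The argument of Ref. [8] against large mixing assumes doublets far from the Higgs, so it no longer applies.

Both ideas have precedents. Mixing from universal Yukawa couplings and misaligned mass terms occurs in gauge–Higgs unification [10]. Hall, Salem and Watari traced large lepton mixing to broad doublet profiles [11], and Agashe, Okui and Sundrum obtained anarchic Dirac neutrinos from overlaps [12]. The Haar measure as a standard for untuned mixing comes from neutrino anarchy [13, 14]. What we add is an exact solution under the $SU(5)$ constraints with one Yukawa constant, and probability bounds that hold for unequal doublet profiles.

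Section II reviews the model and evaluates the overlap integrals. Section III constructs the solution, shows that its lepton mixing is untuned, and then treats Majorana neutrinos and arbitrary spectra. Section IV concludes.

## II. The model

As in Ref. [8], we work at tree level with the lowest localized modes, neglect gravity, and assume that the gauge fields are localized. All lengths and couplings are made dimensionless with the inverse wall width $k$.

### A. The fields and their profiles

There are three generations of fermions $\Psi_5\sim5^*$, $\Psi_{10}\sim10$ and $N\sim1$, and one Higgs quintet. The wall consists of a singlet kink $\eta\propto\tanh y$ and an adjoint lump $\chi\propto\operatorname{sech}y$. Put $\theta=\arctan\sinh y$ and define

$$
f_{(a,b)}(y)=\frac{\cos^a\theta\;e^{-b\theta}}{\sqrt{I(2a,2b)}},\qquad I(a,b)=\int_{-\pi/2}^{\pi/2}\cos^{a-1}\theta\;e^{-b\theta}\,d\theta . \tag{1}
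$$

This profile is normalized and peaks at $\sinh y=-b/a$. A fermion of hypercharge $Y$, with kink coupling $\tilde h_\eta=a$ and lump coupling $\tilde h_\chi=\sqrt{20/3}\,\beta$, has the zero mode $f_{(a,Y\beta)}$ [7, 8]. The hypercharges of $Q,u^c,e^c$ are $\frac13,-\frac43,2$, and those of $d^c,L$ are $\frac23,-1$. The singlets have $b=0$.

For three generations, the $a$ and $\beta$ of each multiplet are commuting Hermitian matrices, and Eq. (1) is read as a matrix function. By the *wall couplings* we mean the eigenvalues of the matrices $\tilde h_\eta$ and $\tilde h_\chi$.

### B. Localizing the Higgs

The electroweak Higgs has a profile $p=f_{(A,B)}$ of the same form. In the notation of Ref. [8] for the scalar potential, any $A>0$ and $B<0$ are obtained from

$$
\tilde\lambda_6=0,\qquad \tilde\lambda_5-\tilde\lambda_4=B^2-A^2-A,\qquad \tilde\lambda_7=-\sqrt{20/3}\,B(2A+1),
$$

with $\tilde\mu_\Phi^2+\tilde\lambda_4$ slightly below $A^2$. The lowest mode of hypercharge $Y$ has squared mass $\tilde\mu_\Phi^2+\tilde\lambda_4-A_Y^2$, where $A_{-1}=A$. For $\tilde\lambda_6=0$, $A_Y$ increases with $|Y|$ [8], so color is unbroken.

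Except in Sec. III E we take

$$
A=200,\qquad B=-400. \tag{2}
$$

The Higgs then peaks at $\sinh y=2$. This needs $\tilde\lambda_7\simeq4.1\times10^5$, which is smaller than the largest scalar coupling used in Ref. [8].

### C. The mass matrices

We set $\tilde h_+=\tilde h_-=\tilde h_3=h\,\mathbb 1$. With $v=174$ GeV, the mass matrices are

$$
\begin{aligned}
M_u&=4vh\int p\,f_u^Tf_Q\,dy, & M_d&=\frac{vh}{\sqrt2}\int p\,f_d^Tf_Q\,dy,\\
M_e&=\frac{vh}{\sqrt2}\int p\,f_e^Tf_L\,dy, & M_\nu&=vh\int p\,f_N^\dagger f_L\,dy .
\end{aligned}\tag{3}
$$

If $U_x$ diagonalizes $M_x^\dagger M_x$, the CKM matrix is $V=U_u^\dagger U_d$ and the lepton mixing matrix is $U=U_e^\dagger U_\nu$.

The Cabibbo fit of Ref. [8] instead took all entries of the Yukawa matrices equal. That choice cannot give a CKM phase. The Yukawa matrices then have rank one, so in the eigenbases of the wall couplings their phases can be absorbed into the fields, and the remaining overlaps are real.

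### D. Evaluating the overlap integrals

For two profiles $x=(a,b)$ and $x'=(a',b')$, the overlap with the Higgs is

$$
\Omega(x,x')=\int p\,f_xf_{x'}\,dy=\frac{I(A+a+a',\,B+b+b')}{\sqrt{I(2A,2B)\,I(2a,2b)\,I(2a',2b')}} .
$$

Cauchy's beta integral [15, §5.12] gives

$$
I(a,b)=\frac{\pi\,\Gamma(a)}{2^{a-1}\left|\Gamma\!\left(\frac{a+1+ib}{2}\right)\right|^2}. \tag{4}
$$

We need an elementary version of this with a controlled error. Let

$$
F(a,b)=b\arctan\frac ba-\frac a2\ln\Big(1+\frac{b^2}{a^2}\Big).
$$

Then

$$
\ln I(a,b)=F(a,b)+\tfrac12\ln\frac{2\pi}{a}+\rho,\qquad 0<\rho<\frac1{4a}. \tag{5}
$$

To see this, use Binet's form of the remainder in Stirling's formula,

$$
\mu(z)=\int_0^\infty e^{-zs}\sum_{n\ge1}\frac{2}{s^2+4\pi^2n^2}\,ds .
$$

Together with the duplication formula, it turns Eq. (4) into Eq. (5) with

$$
\rho=\mu(a)+2\int_0^\infty \zeta(s)\,e^{-as/2}\cos\frac{bs}2\,ds,\qquad \zeta(s)=\sum_{n\ge1}\frac{2(-1)^{n+1}}{s^2+4\pi^2n^2}.
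$$

Here $0<\mu(a)<1/(12a)$. The Fourier transform of $\zeta$ is $\ln(1+e^{-2\pi|\xi|})>0$, so $|\zeta|\le\zeta(0)=1/24$ and the second term is at most $1/(6a)$. That term is also a convolution of two positive Fourier transforms, so it is positive. This proves Eq. (5).

Now write $\Sigma=A+a+a'$ and $t=-(B+b+b')/\Sigma$, and define

$$
\omega(x,x')=F(\Sigma,\,B+b+b')-F(A,B)-F(a,b)-F(a',b')+\tfrac14\ln\frac{4Aaa'}{\pi\Sigma^2}. \tag{6}
$$

By Eq. (5),

$$
-\frac1{16}\Big(\frac1a+\frac1{a'}+\frac1A\Big)<\ln\Omega-\omega<\frac1{4A}. \tag{7}
$$

With $r=-b/a$, the derivatives of $\omega$ are

$$
\partial_a\omega=-\tfrac12\ln\frac{1+t^2}{1+r^2}+\frac1{4a}-\frac1{2\Sigma},\qquad \partial_b\omega=\arctan r-\arctan t. \tag{8}
$$

Varying $a$ at fixed $r$ therefore gives

$$
\frac{d\omega}{da}=\frac1{4a}-\psi,\qquad \psi=D(t,r)+\frac1{2\Sigma},\qquad D(t,r)=\int_r^t\frac{u-r}{1+u^2}\,du\ge0. \tag{9}
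$$

This equation contains the mechanism. For the profiles used below, $\psi\simeq1.7$ for $d^c$, while $\psi\simeq0.1$ for its partner $L$. Changing a quintet coupling thus has an exponential effect on the down quarks and very little effect on the leptons.

### E. Two matrix bounds

Let $H$ be Hermitian and let $e_1,e_2,e_3$ be an orthonormal basis. Let $g_1,g_2,g_3$ be positive functions that satisfy $g_-\le g_2\le g_+$ and $|\ln(g_j/g_2)|\le\delta$ on the spectrum of $H$. Define $Z$ by $Ze_j=g_j(H)e_j$. Its singular values then satisfy

$$
g_-(1-\epsilon)\le\sigma(Z)\le g_+(1+\epsilon),\qquad \epsilon=\sqrt2\,(e^\delta-1). \tag{10}
$$

Indeed, $Z=g_2(H)(1+\Delta)$, where $\Delta e_2=0$ and $|\Delta e_{1,3}|\le e^\delta-1$, so that $\|\Delta\|\le\epsilon$.

We also use Ostrowski's theorem [16]. For invertible $Z$, the $j$th eigenvalue of $ZHZ^\dagger$ is that of $H$ multiplied by a number between $\sigma_{\min}^2(Z)$ and $\sigma_{\max}^2(Z)$.

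## III. Generating the masses and mixing angles

We take as input the running masses at $10^{12}$ GeV [17], in GeV:

$$
\begin{aligned}
m_{u,c,t}&=(5.6\times10^{-4},\ 0.283,\ 85.07),\\
m_{d,s,b}&=(1.24\times10^{-3},\ 0.02476,\ 1.194),\\
m_{e,\mu,\tau}&=(4.8388\times10^{-4},\ 0.101936,\ 1.73194).
\end{aligned}\tag{11}
$$

We allow any unitary $V$ with

$$
|V_{us}|,|V_{cd}|\le0.23,\quad |V_{cb}|,|V_{ts}|\le0.05,\quad |V_{ub}|\le0.0045,\quad |V_{td}|\le0.02. \tag{12}
$$

This includes the measured matrix. At $M_Z$, $|V_{us}|=0.225$, $|V_{cb}|=0.042$ and $|V_{ub}|=0.0037$ [18]. The last two run like $m_s/m_b$, which grows by 11% up to $10^{12}$ GeV [17].

The next two subsections establish the following.

**Result 1.** *Take $h=100$ and the Higgs profile (2). Let $V$ satisfy Eq. (12), let $U$ be any unitary matrix, and choose any three Dirac neutrino masses between $3\times10^{-4}$ eV and $0.15$ eV. Then there are commuting coupling matrices, with all wall couplings between 1 and 55, that reproduce $V$, $U$, these neutrino masses and the masses (11) exactly.*

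### A. The charged fermion masses and the CKM matrix

We take the decuplet couplings to be diagonal, with $(a_j,\beta_j)$ in the rectangles of Table I. For the quintets we take $a=\beta=T$, where $T$ is Hermitian with spectrum in $[1,5]$. An eigenvalue $\tau$ of $T$ gives the profiles $L(\tau)=(\tau,-\tau)$ and $d(\tau)=(\tau,2\tau/3)$. All these wall couplings lie in $[1,14]$.

For a decuplet with couplings $(a,\beta)$, define

$$
\omega_u=\omega(Q,u^c),\qquad \omega_e=\omega(e^c,L(3)),\qquad \omega_d=\omega(Q,d(3)).
$$

| | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| $[a_-,a_+]$ | [13.5, 13.9] | [8.6, 9.0] | [4.5, 4.9] |
| $[\beta_-,\beta_+]$ | [2.15, 2.40] | [1.40, 1.70] | [1.35, 1.60] |
| $\omega_u(a_-,\beta_-)$ | −18.433 | −12.212 | −6.520 |
| $\ln(m_{u,j}/4vh)$ | −18.638 | −12.413 | −6.707 |
| $\omega_u(a_+,\beta_+)$ | −18.790 | −12.548 | −6.930 |
| $\omega_e(a_+,\beta_-)$ | −16.789 | −11.374 | −8.545 |
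| $\ln(\sqrt2\,m_{e,j}/vh)$ | −17.051 | −11.701 | −8.868 |
| $\omega_e(a_-,\beta_+)$ | −17.217 | −11.958 | −9.149 |
| $\omega_d(a_-,\beta_-)$ | −16.691 | −12.861 | −9.877 |
| $\omega_d(a_+,\beta_+)$ | −17.073 | −13.265 | −10.261 |
| $\ln(\sqrt2\,m_{d,j}/vh)$ | −16.110 | −13.116 | −9.240 |

*Table I. The decuplet rectangles, the elementary function (6) at their corners, and the target masses.*

On these rectangles $1.76<t<2$ and $\beta/a<0.36$, and each decuplet component has $|r|<0.72$. By Eq. (8), all three functions decrease with $a$, and $\omega_e$ and $\omega_d$ decrease with $\beta$. Also $\partial_\beta\omega_u\ge\arctan t-\frac{17}9\beta/a>0$. The corner values therefore bound the functions along the edges.

Since $|\partial_a\omega_e|<1$, the range of $\omega_e$ on a rectangle extends at most 0.4 beyond the tabulated values. Hence $\omega_{e,1}<\omega_{e,2}<\omega_{e,3}$ throughout.

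**Factorizing the mass matrices.** The matrix $M_u$ is diagonal, with entries $4vh\,\Omega(Q_j,u^c_j)$. The other two can be written exactly as

$$
M_d=\frac{vh}{\sqrt2}\,e^{-1.6(T^T-3)}\,Z_d\,\mathrm{diag}(e^{\omega_{d,j}}),\qquad M_e^\dagger=\frac{vh}{\sqrt2}\,Z_e\,\mathrm{diag}(e^{\omega_{e,j}}). \tag{13}
$$

Here $Z_d$ and $Z_e$ have the form of Sec. II E, with $H=T^T$ and $H=T$ respectively, and with

$$
g_j^d(\tau)=\Omega(Q_j,d(\tau))\,e^{1.6(\tau-3)-\omega_{d,j}},\qquad g_j^e(\tau)=\Omega(e^c_j,L(\tau))\,e^{-\omega_{e,j}}.
$$

Let $\gamma=1.6$ for the down quarks and $\gamma=0$ for the leptons. Equation (9) gives

$$
\ln g_j(\tau)=\tfrac14\ln\frac\tau3-\int_3^\tau(\psi_j-\gamma)\,d\tau'+\varepsilon_j(\tau). \tag{14}
$$

By Eq. (7), $-1/(16\tau)-0.008<\varepsilon_2<0.002$. The quintet and Higgs normalizations cancel in $\varepsilon_j-\varepsilon_2$, so Eq. (5) gives $|\varepsilon_j-\varepsilon_2|<\frac1{800}+\frac1{72}<0.0152$.

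The remaining estimates are collected in Table II. The bound on $|t_j-t_2|$ comes from the identity

$$
t_j-t_2=\frac{t_2(a_2-a_j)+b_2-b_j}{\Sigma_j}.
$$

The lower bound on $\ln g_2$ that follows from Eq. (14) is concave in $\tau$, so it need only be checked at $\tau=1$ and $\tau=5$. The upper bound follows by maximizing on each side of $\tau=3$. Finally, $|\tau-3|\le2$ gives

$$
\delta\le2\big(\max|\partial_tD|\cdot\max|t_j-t_2|+10^{-4}\big)+0.0152 .
$$

| | down quarks ($r=-\frac23$) | charged leptons ($r=1$) |
|---|---|---|
| range of $t_2$ | [1.85, 1.91] | [1.87, 1.90] |
| range of $\psi_2$ | [1.670, 1.705] | [0.113, 0.120] |
| bound on $\lvert t_j-t_2\rvert$ | 0.05 | 0.06 |
| bound on $\lvert\partial_tD\rvert$ | 0.582 | 0.21 |
| range of $\ln g_2$ | [−0.21, 0.01] | [−0.14, 0.03] |
| $\delta$ | 0.074 | 0.041 |
| range of $\ln\sigma(Z)$, by Eq. (10) | [−0.33, 0.12] | [−0.21, 0.09] |

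*Table II. Bounds valid on all the rectangles and for every $T$ with spectrum in $[1,5]$.*

**The down-quark equation.** Define

$$
X=\frac{\sqrt2}{vh}\,\mathrm{diag}(m_d,m_s,m_b)\,V^\dagger\,\mathrm{diag}(e^{-\omega_{d,j}}),\qquad W=XZ_d^{-1}.
$$

By Eq. (13), the requirement $M_d^\dagger M_d=V\,\mathrm{diag}(m_d^2,m_s^2,m_b^2)\,V^\dagger$ is equivalent to

$$
T^T=3-\frac1{3.2}\ln(W^\dagger W). \tag{15}
$$

Table I and Eq. (12) bound the moduli of the entries:

$$
|X|\le\begin{pmatrix}2.63&0.02&0.01\\12.1&1.17&0.01\\11.4&2.81&2.78\end{pmatrix},\qquad
|X^{-1}|\le\begin{pmatrix}0.56&0.01&0.01\\5.94&1.30&0.01\\10.3&1.28&0.53\end{pmatrix}.
$$

The Frobenius norms give $\|X\|<17.4<e^{2.86}$ and $\|X^{-1}\|<12.1<e^{2.50}$. Table II then puts the singular values of $W$ between $e^{-2.62}$ and $e^{3.19}$. The right side of Eq. (15) therefore always has its spectrum strictly inside $[1,5]$.

**Solving all the conditions together.** Let $m^{\rm mod}$ denote the masses computed from Eq. (3). Consider the map that replaces $T^T$ by the right side of Eq. (15) and sends

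$$
a_j\mapsto a_j+\ln\frac{m^{\rm mod}_{u,j}}{m_{u,j}},\qquad \beta_j\mapsto\beta_j+\ln\frac{m^{\rm mod}_{e,j}}{m_{e,j}}.
$$

A value that falls outside its interval is replaced by the nearest endpoint. This is a continuous map of a compact convex set into itself, so by Brouwer's theorem it has a fixed point.

The fixed point cannot lie on an edge of a rectangle. By Eq. (7), $\omega_u$ is accurate to 0.03, while the margins in Table I exceed 0.13. Thus $m^{\rm mod}_{u,j}$ is too large when $a_j=a_-$ and too small when $a_j=a_+$.

For the leptons, Ostrowski's theorem and Table II give

$$
-0.21\le\ln\frac{\sqrt2\,m^{\rm mod}_{e,j}}{vh}-\omega_{e,j}\le0.09 .
$$

On the edge $\beta_j=\beta_-$, $\omega_e$ exceeds its target by more than 0.26. On the edge $\beta_j=\beta_+$ it falls short by more than 0.16. So on every edge the map moves the corresponding coordinate inwards.

At the fixed point all six logarithms therefore vanish and Eq. (15) holds. This gives the nine charged fermion masses and the whole of $V$, including its phase.

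### B. Dirac neutrino masses and the lepton mixing matrix

Let $S$ be the kink coupling matrix of the singlets, with spectrum in $[43,55]$, and write $N(n)=(n,0)$. For use in the next subsection, we estimate the overlaps for any doublet $L=(a,-ra)$ in the region

$$
\mathcal R:\qquad 1\le a\le5,\qquad 1\le r=\beta/a\le\tfrac52 .
$$

The doublets of Sec. III A lie on its edge $r=1$.

For these $n$ and $r$, and for $0\le a\le5$, we have $t=(400+ra)/(200+n+a)\in[1.55,1.67]$. Applying Eq. (9) to the singlet gives

$$
0.608\le-\frac{d\omega}{dn}\le0.664. \tag{16}
$$

Applying it to the doublet gives $0\le\psi\le0.105$ in general, and $0.055\le\psi\le0.076$ when $r=1$.

As $a\to0$, $\omega-\frac14\ln a$ has a limit that does not depend on $r$. Hence

$$
\ln\Omega(N(n),L)=C(n)+\tfrac14\ln a-a\bar\psi+\varepsilon,\qquad -\frac1{16a}<\varepsilon<0.0011,
$$

where $\bar\psi$ is an average of $\psi$. Taking extremes over $1\le a\le5$, any two doublets obey

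$$
\frac{\Omega(N(n),L)}{\Omega(N(n),L')}\le\kappa,\qquad \kappa=\begin{cases}e^{0.572}&\text{in }\mathcal R,\\ e^{0.27}&\text{for }r=1.\end{cases} \tag{17}
$$

Next, $t-t_0=a(r-t_0)/\Sigma$, where $t_0=400/(200+n)$. At fixed $n$, the values of $t$ for two doublets therefore differ by at most 0.031, or by at most 0.011 when $r=1$. Since $\partial_tD(t,0)\le0.4556$, integrating Eq. (9) in $n$ gives

$$
\left|\ln\frac{\Omega(N(n),L)\,\Omega(N(n'),L')}{\Omega(N(n),L')\,\Omega(N(n'),L)}\right|\le0.0025+|n-n'|\times\begin{cases}0.0142&\text{in }\mathcal R,\\0.0051&\text{for }r=1.\end{cases} \tag{18}
$$

The constant term bounds the four remainders $\rho$ that do not cancel.

Now fix the solution of Sec. III A, and let $Tw_j=\tau_jw_j$ with the $w_j$ orthonormal. Then

$$
M_\nu=e^{-0.64(S-49)}\,Z_\nu\,\Lambda,\qquad \Lambda w_j=vh\,\Omega(N(49),L(\tau_j))\,w_j ,
$$

where $Z_\nu w_j=g_j(S)w_j$ and

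$$
g_j(n)=e^{0.64(n-49)}\,\frac{\Omega(N(n),L(\tau_j))}{\Omega(N(49),L(\tau_j))}.
$$

Equations (5), (16) and (18) give $|\ln g_2|<0.2$ and $\delta<0.034$. By Eq. (10), $|\ln\sigma(Z_\nu)|<0.26$. Equation (6) gives $\omega(N(49),L(3))=-35.439$, and Eqs. (7) and (9) then place the eigenvalues of $\Lambda$ between 5.6 and 7.3 meV.

The required neutrino masses and mixing matrix are obtained when

$$
S=49-\frac1{1.28}\ln(W_\nu^\dagger W_\nu),\qquad W_\nu=\mathrm{diag}(m_{\nu,i})\,U^\dagger U_e^\dagger\,\Lambda^{-1}Z_\nu^{-1}. \tag{19}
$$

For the masses allowed in Result 1, $|\ln\sigma(W_\nu)|<3.6<6\times0.64$. The right side of Eq. (19) thus has its spectrum strictly inside $[43,55]$, and Brouwer's theorem gives a solution. Since $S$ does not enter the charged sector, this proves Result 1.

All the inequalities that locate the two fixed points are strict. A solution therefore persists when the Yukawa matrices are moved slightly away from $h\,\mathbb 1$. One only has to replace $V$ by $U_uV$, with $U_u$ chosen continuously near the identity.

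### C. Large lepton mixing without fine-tuning

A fit does not by itself show that large mixing is typical. To test this, we hold the charged sector fixed and draw the eigenbasis of $S$ from the Haar measure on $U(3)$. This leaves the charged fermion masses and the CKM matrix unchanged.

We fix eigenvalues $n_1>n_2>n_3$ of $S$ in $[43,55]$, with consecutive gaps between 2.5 and 4. By Eq. (16), this is a normal hierarchy with successive mass ratios of roughly 5 to 13. The angle between complex unit vectors $x$ and $x'$ will mean $\arccos|x^\dagger x'|$.

**Result 2.** *Let the three quintets lie anywhere in $\mathcal R$, with any eigenbasis and any decuplet couplings. There is a random unitary matrix $\hat U$ such that:*

1. *The first and third columns of $U$ lie within an angle $\vartheta_0$ of those of $\hat U$.*
2. *For every measurable set $\mathcal E$ invariant under rephasing of columns, $\mathrm{Prob}(\hat U\in\mathcal E)\ge c_0\,\mathrm{Haar}(\mathcal E)$.*

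*Moreover, the probability that the heaviest neutrino lies within the Cabibbo angle of a flavor eigenstate is less than $P_0$. One may take $(\vartheta_0,c_0,P_0)=(0.092,\ 1/13,\ 0.2)$. When all three quintets have $r=1$, as in Result 1, one may take $(0.045,\ 0.3,\ 0.05)$.*

Let $v_i$ be the eigenvectors of $S$. Let $K_i$ be the matrix that is diagonal in the quintet eigenbasis, with entries $\Omega(N(n_i),L_j)$. Then

$$
M_\nu^\dagger M_\nu=(vh)^2H,\qquad H=\sum_i x_ix_i^\dagger,\qquad x_i=K_iv_i .
$$

Apply the Gram–Schmidt process to $x_3,x_2,x_1$, in that order, to obtain $u_3,u_2,u_1$. Set $\hat U=U_e^\dagger\,(u_1,u_2,u_3)$.

In what follows, numbers in parentheses refer to $r=1$. By Eq. (17), each $K_i$ has condition number at most $\kappa$. By Eq. (18), $K_2^{-1}K_i$ has condition number at most $e^\delta$, with $\delta=0.06$ (0.023).

**The distance between $U$ and $\hat U$.** Write $K_i=d_iK_2J_i$, where the eigenvalues of $J_i$ lie in $[e^{-\delta/2},e^{\delta/2}]$, $d_2=1$ and $J_2=\mathbb 1$. Equations (5) and (16) give $d_1\le0.22$ and $1/d_3\le0.22$.

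As in Eq. (10), the matrix $Z$ with columns $K_2J_iv_i$ has condition number at most

$$
\hat\kappa=\kappa\,\frac{1+\epsilon}{1-\epsilon},\qquad \epsilon=\sqrt2\,(e^{\delta/2}-1).
$$

So $H=x_3x_3^\dagger+P$, where $0\le P\le q\,|x_3|^2$ and $q=(0.22\,\hat\kappa)^2<0.181$ (0.089).

Let $e$ be the top eigenvector of $H$. Choosing phases suitably, write $u_3=e\cos\vartheta+e'\sin\vartheta$ with $e'\perp e$. The top eigenvalue is at least $|x_3|^2$, so $\cos^2\vartheta\ge1-q>\frac12$. The relation $e'^\dagger He=0$, together with $|e'^\dagger Pe|\le\frac12q|x_3|^2$, gives $\sin2\vartheta\le q$. Hence $\vartheta<\vartheta_0$.

The same argument applies to $H^{-1}$. It is built in the same way from the basis dual to the $x_i$, whose members are the columns of $(Z^\dagger)^{-1}\mathrm{diag}(d_i^{-1})$. The dominant dual vector is parallel to $u_1$. This proves the first statement.

**The distribution of $\hat U$.** Suppose a unit vector $z$ is uniformly distributed in $\mathbb C^m$ and $G$ is invertible. Relative to the uniform measure, the line through $Gz$ has density $|Gz|^{2m}/|\det G|^2$. This follows by integrating a complex Gaussian along rays.

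We apply this first to $v_3\mapsto K_3v_3$. Given $v_3$, the vector $v_2$ is uniform in $v_3^\perp$. We apply it again to the map $G:v_3^\perp\to u_3^\perp$ given by $K_2$ followed by orthogonal projection.

Put $J=K_2^{-1}K_3$, $w=Jv_3$ and $s=v_3^\dagger Jv_3>0$. Comparing volumes and areas, and using $|w\wedge v_2|\ge s$, we find

$$
|\det G|=\frac{s\det K_2}{|K_2w|},\qquad |Gv_2|=\frac{|K_2w\wedge K_2v_2|}{|K_2w|}\ge\frac{s\det K_2}{\|K_2\|\,|K_2w|}.
$$

The joint density of the lines through $u_3$ and $u_2$ is therefore

$$
\frac{|K_2w|^6}{(\det K_3)^2}\,\frac{|Gv_2|^4}{|\det G|^2}\ \ge\ \frac{|K_2w|^4\,s^2}{\|K_2\|^4(\det J)^2}\ \ge\ \kappa^{-4}e^{-4\delta}. \tag{20}
$$

The last step uses $|w|,s\ge\sigma_{\min}(J)$ and $\det J\le\sigma_{\min}(J)\,\sigma_{\max}^2(J)$. The right side exceeds $1/13$ (0.3). Multiplication by the fixed matrix $U_e^\dagger$ preserves the Haar measure, which proves the second statement.

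**The probability of small mixing.** The line through $u_3$ is that through $K_3z$, for a standard complex Gaussian vector $z$. It lies within an angle $\phi$ of a given unit vector $x$ when

$$
z^\dagger K_3\,(xx^\dagger-\cos^2\phi)\,K_3z\ge0 .
$$

By Ostrowski's theorem, this form has eigenvalues $\lambda_0,-\lambda_1,-\lambda_2$, with all $\lambda_i>0$ and $\lambda_0/\lambda_{1,2}\le\kappa^2\tan^2\phi$. In its eigenbasis the $|z_i|^2$ are independent exponential variables. The probability is thus

$$
\prod_{i=1,2}\frac{\lambda_0}{\lambda_0+\lambda_i}\le\left(\frac{\kappa^2\tan^2\phi}{1+\kappa^2\tan^2\phi}\right)^2 .
$$

Take $\phi=0.227+\vartheta_0$ and add the three flavors. The total is below 0.2 (0.05), which completes the proof of Result 2.

The quintet kink couplings may therefore differ by a factor of 5, and the lump couplings by a factor of 12.5, while mixing larger than the Cabibbo angle remains the usual outcome. The measured angles are compatible with the Haar measure [14], although $\theta_{13}$ lies at its low end.

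### D. Majorana neutrinos

The same charged sector also admits Majorana neutrinos. Give the singlets a bulk Majorana mass matrix $m$ that is much larger than their wall couplings and the inverse width of the Higgs, in physical units. To leading order in $k/m$ the field equation of $N$ is algebraic. Eliminating $N$, which accounts for all its Kaluza–Klein modes (compare Ref. [19]), gives in the eigenbasis of $T$

$$
(M_L)_{ij}=-v^2h^2\,(m^{-1})_{ij}\,\mathcal K_{ij},\qquad \mathcal K_{ij}=\int p^2f_{L(\tau_i)}f_{L(\tau_j)}\,dy .
$$

We now use Eqs. (5) and (9) with $(2A,2B)$ in place of $(A,B)$. They give

$$
\ln\mathcal K_{ij}=\tfrac14\ln\frac{\tau_i\tau_j}{\pi^2}-\bar\psi\,(\tau_i+\tau_j)+\varepsilon,
$$

with $0.13<\bar\psi<0.14$ and $-\frac1{16\tau_i}-\frac1{16\tau_j}-\frac1{1600}<\varepsilon<\frac1{1600}$. Hence $0.3<\mathcal K_{ij}<0.5$.

The overlaps thus impose no hierarchy on $M_L$. At this order a generic $M_L$ is obtained by solving entry by entry for $m^{-1}$, and the observed mass scale requires $m\sim10^{18}$ GeV. The singlet wall couplings drop out, so all wall couplings can be taken in $[1,14]$.

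### E. Arbitrary spectra and the spread of the wall couplings

Ref. [8] judged its solutions by the ratio of the largest to the smallest wall coupling. We now return to Dirac neutrinos and show that this ratio can be brought close to one. The argument also removes any dependence on the particular inputs (11).

**Result 3.** *Take any twelve positive masses, distinct within each charge sector, and any unitary $V$ and $U$. For suitable $h$ and $B$, they are reproduced exactly by commuting coupling matrices whose largest and smallest wall couplings have a ratio below 1.4.*

Fix $A$ and a number $a_0>0$. Write every kink coupling as $a=a_0+\alpha/\ln|B|$, and let $B\to-\infty$. The endpoint $\theta=\pi/2$ dominates Eq. (1), so

$$
I(\Sigma,B+b)=e^{-\pi(B+b)/2}\,\Gamma(\Sigma)\,|B|^{-\Sigma}\,(1+o(1)),
$$

locally uniformly in $\Sigma$ and $b$. For any mass $m_0$ we can therefore scale $h$ with $B$ so that, locally uniformly,

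$$
vh\,\Omega\to m_0\,e^{-\alpha-\alpha'}c(b)\,c(b'),\qquad c(b)=\frac{e^{-\pi b/2}}{\sqrt{I(2a_0,2b)}} .
$$

We have $-(\ln c)'=\pi/2-\langle\theta\rangle$, where the average is taken with weight $f_{(a_0,b)}^2$. This function increases with $b$, lies in $(0,\pi)$, and equals $\pi/2$ at $b=0$. Define

$$
G_{10}(\beta)=\ln\frac{c(\beta/3)\,c(-4\beta/3)}{c(2\beta)^2},\qquad G_5(\beta)=\ln\frac{c(-\beta)}{c(2\beta/3)}.
$$

It follows that $G_{10}'>5$ for $\beta\ge0$, and that $G_5'\ge\pi/3$ everywhere.

Take diagonal decuplet parameters $(\alpha_j,\beta_j)$ and Hermitian matrices $\beta_5$ and $\alpha_N$. Set $\alpha_5=\ln c(-\beta_5)$, which commutes with $\beta_5$ and makes the doublet factor equal to the unit matrix. In the limit $M_u$ and $M_e$ are diagonal, and

$$
\begin{aligned}
\frac{m_{u,j}}{m_{e,j}^2}&=\frac8{m_0}\,e^{G_{10}(\beta_j)}, & m_{e,j}&=\frac{m_0}{\sqrt2}\,e^{-\alpha_j}c(2\beta_j),\\
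M_d&=e^{-G_5(\beta_5^T)}\,\mathrm{diag}\Big(m_{e,j}\frac{c(\beta_j/3)}{c(2\beta_j)}\Big), & M_\nu&=m_0\,c(0)\,e^{-\alpha_N}.
\end{aligned}\tag{21}
$$

Choose $m_0$ so that $\beta_3=a_0/3$. For large $a_0$ the first equation then gives $\beta_j=a_0/3+O(1)>0$. The other equations determine $\alpha_j$, $\beta_5$ and $\alpha_N$ in turn. At fixed $m_0$, all these parameters depend continuously on the data

$$
\xi=(m_{u,j},\ m_{e,j},\ M_d^\dagger M_d,\ U_e^\dagger M_\nu^\dagger M_\nu U_e)
$$

near the target $\xi_0$.

To locate the eigenvalues $a_0z$ of $\beta_5$, put $\varphi(z)=F(1,z)$. Equations (5) and (21) give

$$
\frac{5\pi}6z+\varphi\Big(\frac{2z}3\Big)-\varphi(z)=\frac{5\pi}{18}+\varphi\Big(\frac23\Big)-\varphi\Big(\frac19\Big)+O(1/a_0)=1.075+O(1/a_0).
$$

The left side is increasing. It equals 1.004 at $z=0.40$ and 1.124 at $z=0.45$. For large $a_0$ all lump couplings $\sqrt{20/3}\,\beta$ therefore lie strictly between $0.85\,a_0$ and $1.17\,a_0$. Fix such an $a_0$. The kink couplings all tend to $a_0$ as $B\to-\infty$, so the ratio is below 1.4.

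It remains to pass to finite $B$. Let $\Xi_B(\xi)$ be the exact data produced by the parameters that solve Eq. (21) for $\xi$, with the phases of $U_e$ fixed by making its diagonal positive. On a small closed ball around $\xi_0$, $\Xi_B$ tends uniformly to the identity. For large $|B|$ the continuous map $\xi\mapsto\xi_0+\xi-\Xi_B(\xi)$ therefore takes the ball into itself. At its fixed point $\Xi_B(\xi)=\xi_0$, which proves Result 3.

The price of this construction is a very large $h$ and a Higgs far from the wall. It shows that a small spread of wall couplings is not enough to make a solution natural. We regard the solution of Result 1, where $h$ is comparable to the largest wall coupling, as the more physical one.

## IV. Conclusion

The minimal $SU(5)$ domain-wall brane model can account for all twenty flavor observables with Dirac neutrinos and one electroweak Yukawa constant. The wall couplings span a factor of at most 55, compared with about 670 for the earlier two-generation fit of the Cabibbo angle. If the Yukawa constant is unrestricted, the factor can be reduced below 1.4, compared with 7.8 for the earlier fit without mixing. This answers the questions left open in Ref. [8] about the full CKM matrix and about light Dirac neutrinos in the presence of quark mixing.

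The model also needs no flavor symmetry for large lepton mixing. When the doublets lie near the Higgs, their overlaps depend only weakly on the quintet couplings, while those of their down-quark partners remain exponentially sensitive. With the charged sector fitted, mixing of the heaviest neutrino as small as the Cabibbo angle has a probability below 5%.

These results accommodate the data and do not predict them. They are tree-level statements that, like those of Ref. [8], involve large 4+1-dimensional couplings, so quantum corrections and gravity remain to be studied. We have not examined proton decay for these solutions.
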